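\documentclass[a4paper,reqno]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\AAA}{\mathscr{A}}
\newcommand{\CC}{\mathscr{C}}
\newcommand{\MM}{\mathscr{M}}
\newcommand{\UU}{\mathscr{U}}
\newcommand{\WW}{\mathscr{W}}
\newcommand{\eHom}{\preccurlyeq}
\newcommand{\eExt}{\curlyeqprec}
\newcommand{\hI}{\widehat{I}}
\newcommand{\tM}{\widetilde{M}}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\add}{add}
\renewcommand{\mod}{\operatorname{mod}}

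\begin{document}

\title[Higher torsion classes in type $A$]{Classification of higher torsion classes for $d$-representation finite algebras of type $A$ and cyclic higher Nakayama algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{$d$-cluster tilting subcategory, $d$-representation finite algebra, $d$-torsion class, higher Nakayama algebra, semidistributive lattice}

\begin{abstract}
A torsion class of modules is a subcategory closed under quotients and extensions. For a Dynkin quiver with any orientation, results of Ingalls--Thomas and Reading show that torsion classes can be recognised on root subsystems of rank two.

For $d \geqslant 1$, J\o rgensen defined $d$-torsion classes in $d$-abelian categories, and Iyama--Oppermann defined $d$-representation finite algebras of type $A$. The $d$-torsion classes of these algebras have been determined for the analogue of the linear orientation.

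We determine them for all orientations. They are given by what we call aligned sets, which are defined by a condition on $d+2$ indecomposables at a time. The same condition describes the $d$-torsion classes of cyclic higher Nakayama algebras and higher tubes. The resulting lattices are join-semidistributive in the last two cases, but not in general in the first.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Torsion classes are a meeting point of representation theory and combinatorics. Over a finite dimensional algebra the functorially finite ones are parametrised by support $\tau$-tilting modules \cite{AIR}, and the set of all torsion classes is a semidistributive lattice \cite{DIRRT}.

The picture is particularly complete for a Dynkin quiver $Q$. By \cite{IT}, taking dimension vectors identifies torsion classes with inversion sets of the sortable elements attached to the orientation of $Q$. By \cite{R}, these elements are characterised by a property called alignment, which is checked on root subsystems of rank two. The number of torsion classes does not depend on the orientation, and in type $A$ it is a Catalan number.

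In higher homological algebra the module category is replaced by a $d$-cluster tilting subcategory, which is $d$-abelian in the sense of \cite{Ja}. The appropriate notion of $d$-torsion class is due to \cite{Jo}. It was related to ordinary torsion classes in \cite{AJST}, characterised by closure properties in \cite{AHJ1}, and connected with silting theory in \cite{AHJ2}.

Two families of examples generalise the classical type $A$ situation. The first consists of the $d$-representation finite algebras of type $A$ from \cite{IO}. For $d=1$ these are the path algebras of the quivers of type $A_n$, and the linear orientation corresponds to the higher Auslander algebras of \cite{I}. The second consists of the higher Nakayama algebras from \cite{JK}, which may be linear or cyclic, together with the higher tubes. The $d$-torsion classes were classified in \cite[secs.\ 5 and 6]{AHJ1} for higher Auslander algebras of type $A$ and for higher Nakayama algebras of types $A$ and $A_\infty^\infty$. Certain ordinary Nakayama algebras were treated in \cite{RV}. To our knowledge, the remaining orientations, the cyclic higher Nakayama algebras and the higher tubes have not been treated for any $d \geqslant 2$.

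This paper completes the classification for both families. The main result is Theorem~\ref{main}, which covers all $d$-representation finite algebras of type $A$. We single out certain $(d+2)$-tuples of indecomposables, called packets, and prove that a subcategory is a $d$-torsion class if and only if it meets each packet either in a final segment or in the first element alone. For $d=1$ this is the rank two condition mentioned above. Theorem~\ref{nakayama} says that the same criterion is valid for cyclic higher Nakayama algebras and higher tubes.

We rely on the computation of morphisms and extensions in \cite{OT}. The technique of changing one index at a time inside a packet was used for wide subcategories in \cite[sec.\ 3.3]{HJ}, and the two closure properties in Lemmas~\ref{raise} and~\ref{mix} are counterparts of the conditions in \cite[thm.\ 5.13]{AHJ1}. A feature which is absent for the linear orientation is that the torsion subobject of an indecomposable may be decomposable. This is handled by Lemma~\ref{unique}.

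The classification shows that the orientation matters more for $d \geqslant 2$ than for $d=1$. First, the number of $d$-torsion classes depends on it. Secondly, so does the basic structure of their lattice. For higher Auslander algebras and higher Nakayama algebras of type $A$ this lattice was studied in \cite{S1}, \cite{S2}. It is join-semidistributive, and \cite[question 5.13]{S1} asks whether this holds for every $d$-cluster tilting subcategory. We show in Theorem~\ref{semidistributive} that it holds for cyclic higher Nakayama algebras and higher tubes, while for each $d \geqslant 2$ it fails for a $d$-representation finite algebra of type $A$.

Finally, for a $d$-representation finite algebra, \cite{Jo} gives a bijection from $d$-torsion classes to intermediate aisles in the associated $(d+2)$-angulated category. Hence Theorem~\ref{main} also classifies these aisles in type $A$.

\section{Preliminaries}

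\subsection{Conventions}
We work over an arbitrary field $K$ and fix an integer $d \geqslant 1$. Algebras are finite dimensional over $K$, and $\mod A$ is the category of finite dimensional right $A$-modules. Subcategories are full. A subcategory is called additive when it contains all direct summands of finite direct sums of its objects, and $\add$ stands for additive closure. An upper set of a poset is a subset which contains $y$ whenever it contains some $x \leqslant y$. Tuples and sequences of integers are ordered entrywise.

\subsection{$d$-cluster tilting subcategories and $d$-torsion classes}
Let $\AAA$ be a Hom-finite $K$-linear abelian length category, and let $\MM \subseteq \AAA$ be $d$-cluster tilting. This means that $\MM$ is functorially finite, generating and cogenerating, and equal to both its left and its right orthogonal with respect to $\Ext^1, \ldots, \Ext^{d-1}$. By \cite[thm.\ 3.16]{Ja}, the category $\MM$ is $d$-abelian. Its $d$-exact sequences are the exact sequences
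\begin{equation}\label{dexact}
0 \to X_1 \to X_2 \to \cdots \to X_{d+2} \to 0
\end{equation}
of $\AAA$ with all terms in $\MM$, and each monomorphism $X_1 \to X_2$ between objects of $\MM$ is the start of such a sequence.

Let $\xi \in \Ext^d(X_{d+2},X_1)$ be the class of \eqref{dexact} and let $Z \in \MM$. Dimension shifting gives exact sequences
\begin{equation}\label{covariant}
\begin{split}
0 \to \Hom(Z,X_1) \to \cdots &\to \Hom(Z,X_{d+2}) \\
&\to \Ext^d(Z,X_1) \to \Ext^d(Z,X_2)
\end{split}
\end{equation}
and
\begin{equation}\label{contravariant}
0 \to \Hom(X_{d+2},Z) \to \cdots \to \Hom(X_1,Z) \to \Ext^d(X_{d+2},Z),
\end{equation}
where the connecting maps are Yoneda products with $\xi$.

\begin{definition}\cite{Jo}\label{def.torsion}
An additive subcategory $\UU \subseteq \MM$ is a \emph{$d$-torsion class} if each $M \in \MM$ sits in a $d$-exact sequence
\[
0 \to U \overset{\iota}\to M \to Y^1 \to \cdots \to Y^d \to 0
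\]
such that $U \in \UU$ and
\begin{equation}\label{Uexact}
0 \to \Hom(Z,Y^1) \to \cdots \to \Hom(Z,Y^d) \to 0
\end{equation}
is exact for each $Z \in \UU$.
\end{definition}

The definition can be restated in terms of $\iota$ alone.

\begin{lemma}\label{criterion}
An additive subcategory $\UU \subseteq \MM$ is a $d$-torsion class if and only if each indecomposable $M \in \MM$ admits a monomorphism $\iota : U \to M$ with $U \in \UU$ such that, for each $Z \in \UU$, the map $\Hom(Z,\iota)$ is surjective and the map $\Ext^d(Z,\iota)$ is injective.
\end{lemma}
\begin{proof}
By taking direct sums we may restrict Definition~\ref{def.torsion} to indecomposable $M$. Any monomorphism $\iota : U \to M$ starts a $d$-exact sequence. Applying \eqref{covariant} to this sequence shows that \eqref{Uexact} is exact precisely when $\Hom(Z,\iota)$ is surjective and $\Ext^d(Z,\iota)$ is injective.
\end{proof}

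The next statement is a special case of the fact that $d$-torsion classes are closed under $d$-quotients and $d$-extensions \cite{AHJ1}. We include a short proof.

\begin{proposition}\label{pattern}
Let $\UU \subseteq \MM$ be a $d$-torsion class. Assume that in \eqref{dexact} all $X_k$ are indecomposable and all morphisms $f_k : X_k \to X_{k+1}$ are non-zero.
\begin{enumerate}[\rm(1)]
\item If $2 \leqslant k \leqslant d+1$ and $X_k \in \UU$, then $X_{k+1} \in \UU$.
\item If $X_1, X_{d+2} \in \UU$, then $X_2 \in \UU$.
\end{enumerate}
\end{proposition}
\begin{proof}
In case (2) set $k=1$. Let $\iota : U \to X_{k+1}$ be as in Lemma~\ref{criterion}. Since $X_k \in \UU$, we have $f_k = \iota g$ for some $g : X_k \to U$.

In case (1) we have $g f_{k-1} = 0$ because $\iota$ is a monomorphism. In case (2) we have $\iota g \xi = f_1 \xi = 0$, so $g\xi = 0$ because $\Ext^d(X_{d+2},\iota)$ is injective. In both cases \eqref{contravariant} gives $g = h f_k$ for some $h : X_{k+1} \to U$. Then $(1-\iota h) f_k = 0$, so $1 - \iota h$ is not invertible. Since $\End(X_{k+1})$ is local, $\iota h$ is invertible. Hence $\iota$ is an isomorphism.
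\end{proof}

\subsection{Higher Auslander algebras of type $A$ and their derived categories}
An algebra $A$ is $d$-representation finite if it has global dimension at most $d$ and has a $d$-cluster tilting module. The additive closure of this module is then the only $d$-cluster tilting subcategory of $\mod A$, and we denote it by $\MM_A$. The subcategory
\[
\CC_A = \add\{M[kd] \mid M \in \MM_A,\ k \in \ZZ\}
\]
of the bounded derived category is $d$-cluster tilting and is preserved by the Serre functor $\nu$, see \cite[sec.\ 1]{I}. We set $\nu_d = \nu[-d]$.

Fix $n \geqslant 2$ and set $N = n+d$. We use the indexing of \cite[sec.\ 2.4]{HJ}. Thus $\V_{n,d}$ is the set of tuples of integers $x = (x_0,\ldots,x_d)$ with $1 \leqslant x_0 < \cdots < x_d \leqslant n+d$, and the higher Auslander algebra $\Lambda = A_n^{d-1}$ is given by a quiver with relations on the vertex set $\V_{n,d-1}$. For $x \in \V_{n,d}$, let $M_x$ be the $\Lambda$-module with value $K$ at the vertices $w$ such that $x_i \leqslant w_i < x_{i+1}$ for $0 \leqslant i < d$, with value $0$ elsewhere, and with identity maps wherever possible. For strictly increasing $(d+1)$-tuples we write
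\begin{align*}
x \eHom y \quad &\mbox{if} \quad x_0 \leqslant y_0 < x_1 \leqslant y_1 < \cdots < x_d \leqslant y_d, \\
x \eExt y \quad &\mbox{if} \quad x_0 < y_0 \leqslant x_1 < y_1 \leqslant \cdots \leqslant x_d < y_d.
\end{align*}

\begin{theorem}\cite{I}\cite[sec.\ 3]{OT}\label{OT}
The algebra $\Lambda$ is $d$-representation finite, and the modules $M_x$ with $x \in \V_{n,d}$ are the indecomposables of $\MM_\Lambda$. Let $x,y \in \V_{n,d}$.
\begin{enumerate}[\rm(1)]
\item If $x \eHom y$, then $\Hom(M_x,M_y)$ is one-dimensional, spanned by the morphism which is the identity at each vertex in both supports. Otherwise it is zero.
\item If $x \eExt y$, then $\Ext^d(M_y,M_x)$ is one-dimensional. Otherwise it is zero.
\end{enumerate}
\end{theorem}

To describe $\CC_\Lambda$ we pass from tuples to periodic sequences.

\begin{definition}\label{combinatorics}
Let $\Z$ be the set of strictly increasing sequences of integers $x = (x_i)_{i \in \ZZ}$ such that $x_{i+d+1} = x_i + N$ for all $i$. We record $x$ by $(x_0,\ldots,x_d)$, so that $\V_{n,d} \subseteq \Z$. Let $x,y \in \Z$.
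\begin{enumerate}[\rm(1)]
\item Define $\Sigma x$, and $x+c$ for $c \in \ZZ$, by $(\Sigma x)_i = x_{i+1}$ and $(x+c)_i = x_i+c$.
\item Write $x \eHom y$ if $x_i \leqslant y_i < x_{i+1}$ for all $i \in \ZZ$.
\item Write $x \eExt y$ if $x_i < y_i \leqslant x_{i+1}$ for all $i \in \ZZ$. This is equivalent to $y \eHom \Sigma x$.
\item If $x_{i-1} < v < x_{i+1}$, let $x[i,v] \in \Z$ be obtained from $x$ by replacing $x_{i+k(d+1)}$ with $v+kN$ for all $k \in \ZZ$.
\end{enumerate}
\end{definition}

On $\V_{n,d}$ the relations $\eHom$ and $\eExt$ agree with the previous ones. Note that
\begin{equation}\label{between}
x \leqslant y \leqslant z \mbox{ and } x \eHom z \quad \mbox{imply} \quad x \eHom y \eHom z.
\end{equation}
Each element of $\Z$ is uniquely of the form $\Sigma^k x$ with $x \in \V_{n,d}$ and $k \in \ZZ$. Setting $M_{\Sigma^k x} = M_x[kd]$, we index the indecomposables of $\CC_\Lambda$ by $\Z$. The following description is essentially that of \cite[sec.\ 6]{OT}.

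\begin{proposition}\label{derived}
Let $x,y,z \in \Z$.
\begin{enumerate}[\rm(1)]
\item The space $\Hom(M_x,M_y)$ is one-dimensional if $x \eHom y$, and zero otherwise.
\item We have $\nu_d M_x \cong M_{x-1}$.
\item If $x \eHom y \eHom z$ and $x \eHom z$, then the composition of non-zero morphisms $M_x \to M_y \to M_z$ is non-zero.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) We may assume that $x \in \V_{n,d}$ and $y = \Sigma^k w$ with $w \in \V_{n,d}$. For $k \in \{0,1\}$ the claim is Theorem~\ref{OT}. For other $k$ there are no non-zero morphisms, since $\Lambda$ has global dimension at most $d$. Moreover $x \eHom y$ fails, since $y_0 \leqslant 0 < x_0$ if $k<0$, and $y_{d-1} > N \geqslant x_d$ if $k > 1$.

(2) Write $\nu M_x \cong M_w$. By Serre duality, $y \eHom w$ is equivalent to $x \eHom y$, which is equivalent to $y \eHom \Sigma x - 1$. Comparing the largest such $y$ gives $w = \Sigma x - 1$.

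(3) By (2) we may assume $x_0 = 1$. Then $z_d < x_{d+1} = N+1$, so $x,y,z \in \V_{n,d}$. The vertex $(x_1-1,\ldots,x_d-1)$ is in the support of all three modules, and Theorem~\ref{OT}(1) applies.
\end{proof}

\subsection{$d$-representation finite algebras of type $A$}
A basic object $T \in \CC_\Lambda$ is called a \emph{slice} if it has exactly one indecomposable summand from each $\nu_d$-orbit, and each path of non-zero morphisms between indecomposables of $\CC_\Lambda$ which starts and ends in $\add T$ stays in $\add T$.

\begin{theorem}\cite[sec.\ 4]{IO}\label{IO}
Each slice $T \in \CC_\Lambda$ is a tilting complex. The algebra $A = \End(T)$ is $d$-representation finite, and the induced derived equivalence sends $\CC_\Lambda$ to $\CC_A$. The algebras obtained in this way are the iterated $d$-APR tilts of $\Lambda$.
\end{theorem}

These algebras are the \emph{$d$-representation finite algebras of type $A$}. Their quivers and relations can be found in \cite[sec.\ 5]{IO}, but will not be needed. The excluded value $n=1$ only gives the algebra $K$. We use the derived equivalence to view $\MM_A$ as a subcategory of $\CC_\Lambda$.

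\begin{definition}
An \emph{orientation} is an upper set $F \subseteq \Z$ different from $\emptyset$ and $\Z$. We set $V_F = F \setminus \Sigma F$ and
\[
\MM_F = \add\{M_x \mid x \in V_F\}.
\]
\end{definition}

Note that $\Sigma F$ is an upper set contained in $F$. For $x,y \in \Z$ we have $\Sigma^{-k}x \leqslant y \leqslant \Sigma^k x$ when $k$ is large, so $V_F$ contains exactly one element of each $\Sigma$-orbit. We call $F = \{x \mid x_0 \geqslant 1\}$ the linear orientation. It has $V_F = \V_{n,d}$.

\begin{proposition}\label{orientations}
The categories $\MM_A$, where $A = \End(T)$ for a slice $T$, are precisely the categories $\MM_F$, where $F$ is an orientation.
\end{proposition}
\begin{proof}
We first observe that $\leqslant$ is the transitive closure of $\eHom$. Let $x < y$. If $x_i < y_i$ and $x_{i+1} = x_i+1$, then $x_{i+1} < y_{i+1}$. Since $N > d+1$, it follows that some $i$ satisfies both $x_i < y_i$ and $x_i+1 < x_{i+1}$. Then $x \eHom x[i,x_i+1] \leqslant y$, and we can iterate.

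Let $T$ be a slice and $A = \End(T)$. For each $x \in \Z$ there is a unique integer $k(x)$ with $M_x \in \MM_A[k(x)d]$, and $k(\Sigma x) = k(x)+1$. Modules have no extensions of negative degree, so $x \eHom y$ implies $k(x) \leqslant k(y)$. Hence $F_T = \{x \mid k(x) \geqslant 0\}$ is an orientation and $\MM_A = \MM_{F_T}$. Since each non-zero $A$-module receives a non-zero morphism from $T$, the upper set $F_T$ is generated by the indices of the summands of $T$.

Conversely, let $F$ be an orientation. The set $F \setminus (F+1)$ is convex in $\Z$, meets each set $x+\ZZ$ exactly once, and generates $F$ as an upper set. By Proposition~\ref{derived} it indexes the summands of a slice $T$, and $F_T = F$.
\end{proof}

\subsection{Packets}
Let $S \subseteq \ZZ$ be a union of $d+2$ residue classes modulo $N$, and let $\Z_S$ be the set of $x \in \Z$ with all entries in $S$. Each $x \in \Z_S$ omits exactly one of these classes. Pick $v$ in the omitted class and $i$ such that $x_i < v < x_{i+1}$, and set
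\[
x^+ = x[i,v], \qquad x^- = x[i+1,v].
\]
This defines mutually inverse permutations of $\Z_S$, and $x \eHom x^+$. Iterating the first of them, we replace $x_i$ by $v$, then $x_{i-1}$ by $x_i$, then $x_{i-2}$ by $x_{i-1}$, and so on. After $d+1$ steps we reach $(\Sigma x)[i,v]$, and after $d+2$ steps we reach $\Sigma x$. Each class is omitted once along the way, and the elements of $\Z_S$ omitting a given class form one $\Sigma$-orbit. It follows that $\Z_S$ is a chain
\[
\cdots < p^0 < p^1 < p^2 < \cdots \quad \mbox{with} \quad p^{k+1} = (p^k)^+ \quad \mbox{and} \quad p^{k+d+2} = \Sigma p^k.
\]
Given an orientation $F$, we always number the chain so that $p^1$ is its least element in $F$. Then $p^k \in F$ if and only if $k \geqslant 1$, and $p^k \in \Sigma F$ if and only if $k \geqslant d+3$.

\begin{definition}
The chains $V_F \cap \Z_S = \{p^1 < \cdots < p^{d+2}\}$ are called the \emph{packets} of $V_F$.
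\end{definition}

\begin{example}\label{example.32}
Let $n=3$ and $d=2$, and let $F$ be given by $x_0+x_1+x_2 \geqslant 6$. Then $V_F$ is given by $6 \leqslant x_0+x_1+x_2 \leqslant 10$, that is,
\[
V_F = \{123,\ 024,\ 124,\ 034,\ 125,\ 134,\ 135,\ 234,\ 145,\ 235\}.
\]
Its five packets are the rows of the following table.
\[
\begin{array}{c|cccc}
S \mbox{ modulo } 5 & p^1 & p^2 & p^3 & p^4 \\ \hline
1,2,3,4 & 123 & 124 & 134 & 234 \\
0,2,3,4 & 024 & 034 & 234 & 235 \\
0,1,3,4 & 034 & 134 & 135 & 145 \\
0,1,2,4 & 024 & 124 & 125 & 145 \\
0,1,2,3 & 123 & 125 & 135 & 235
\end{array}
\]
\end{example}

\section{Higher torsion classes}

\subsection{Main result}
Fix an orientation $F$, and let $A$ be a $d$-representation finite algebra of type $A$ with $\MM_A = \MM_F$. For $I \subseteq V_F$ we set
\[
\UU_I = \add\{M_x \mid x \in I\}.
\]
Each additive subcategory of $\MM_F$ is of this form for a unique $I$.

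\begin{definition}\label{def.aligned}
We call $I$ \emph{aligned} if its intersection with each packet $\{p^1 < \cdots < p^{d+2}\}$ is either $\{p^1\}$ or a possibly empty final segment of the packet. Equivalently, each packet satisfies the following conditions.
\begin{enumerate}
\item[(A1)] If $2 \leqslant k \leqslant d+1$ and $p^k \in I$, then $p^{k+1} \in I$.
\item[(A2)] If $p^1, p^{d+2} \in I$, then $p^2 \in I$.
\end{enumerate}
\end{definition}

By Proposition~\ref{orientations}, the following result applies to all $d$-representation finite algebras of type $A$.

\begin{theorem}\label{main}
For each orientation $F$, the assignment $I \mapsto \UU_I$ is an isomorphism of posets
\[
\{\mbox{aligned subsets of } V_F\} \to \{\mbox{$d$-torsion classes in } \MM_F\},
\]
where both sides are ordered by inclusion.
\end{theorem}

\begin{remark}
For the linear orientation, a packet consists of the $(d+1)$-subsets of a $(d+2)$-subset $S \subseteq \{1,\ldots,N\}$ in lexicographic order. This is the meaning of the word in \cite{MS}, and aligned sets are particular consistent sets in the sense of \cite{Z}. The modules of the packet are the indecomposables of the wide subcategory $\WW_S$ from \cite[prop.\ 3.3]{HJ}, which is a copy of the $d$-cluster tilting subcategory for $n=2$. In this case Theorem~\ref{main} says that an additive subcategory is a $d$-torsion class if and only if it meets each of these wide subcategories in a $d$-torsion class.
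\end{remark}

The two implications in Theorem~\ref{main} are proved in the next two sections.

\subsection{Necessity}
We show that each packet supports a $d$-exact sequence. For the linear orientation this is a special case of \cite[thm.\ 3.8]{OT}.

\begin{lemma}\label{packetexact}
Let $\{p^1 < \cdots < p^{d+2}\}$ be a packet of $V_F$. Then there is an exact sequence
\[
0 \to M_{p^1} \to M_{p^2} \to \cdots \to M_{p^{d+2}} \to 0
\]
in $\mod A$ in which all morphisms $M_{p^k} \to M_{p^{k+1}}$ are non-zero.
\end{lemma}
\begin{proof}
Consider the whole chain $\Z_S = \{p^k \mid k \in \ZZ\}$, and choose non-zero morphisms $M_{p^k} \to M_{p^{k+1}}$ for all $k$.

Let $z \in \Z$. The relation $z \eHom x$ says that $x_i$ lies in the interval $[z_i,z_{i+1})$ for each $i$. Suppose that it holds for some $x \in \Z_S$. Pick $v \in S$ omitted by $x$, and $j$ with $v \in [z_j,z_{j+1})$. This interval contains exactly two elements of $S$, namely $x_j$ and $v$, while $[z_i,z_{i+1})$ contains exactly one if $i \not\equiv j$ modulo $d+1$. Hence there is exactly one other $x' \in \Z_S$ with $z \eHom x'$. It is $x[j,v]$, which equals $x^+$ or $x^-$.

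Thus $\{k \mid z \eHom p^k\}$ is empty or consists of two consecutive integers. Taking $z = p^k$ shows that the chosen morphisms form a complex. By Proposition~\ref{derived}, applying $\Hom(M_z,-)$ to it gives an exact complex for each $z$. If $M_z$ is a projective $A$-module, then $\Hom(M_z,M_{p^k}) = 0$ unless $1 \leqslant k \leqslant d+2$, because the other terms are modules shifted by a non-zero integer. The claim follows.
\end{proof}

\begin{proposition}\label{necessary}
If $\UU_I$ is a $d$-torsion class, then $I$ is aligned.
\end{proposition}
\begin{proof}
Apply Proposition~\ref{pattern} to the sequences in Lemma~\ref{packetexact}.
\end{proof}

\subsection{Sufficiency}
Throughout this section $I \subseteq V_F$ is aligned. It is convenient to add all positive shifts of modules, so we set
\[
\hI = I \cup \Sigma F \subseteq F.
\]
We begin with three lemmas which produce elements of $\hI$.

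\begin{lemma}\label{move}
Let $x \in \hI$ and $x_i < v < x_{i+1}$. Then $x[i,v] \in \hI$ in each of the following cases.
\begin{enumerate}[\rm(1)]
\item $x[i+1,v] \in F$.
\item $(\Sigma x)[i,v] \in \hI$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S$ consist of the entries of $x$ and the class of $v$, and write $x = p^k$ in $\Z_S$. Then
\[
x[i+1,v] = p^{k-1}, \quad x[i,v] = p^{k+1}, \quad (\Sigma x)[i,v] = p^{k+d+1}.
\]
Since $I$ is aligned, $\hI \cap \Z_S$ is either an upper set of $\Z_S$ or equal to $\{p^1\} \cup \{p^l \mid l \geqslant d+3\}$. So $p^{k+1} \notin \hI$ forces $k=1$ and $p^{d+2} \notin \hI$. Then both (1) and (2) fail.
\end{proof}

\begin{lemma}\label{raise}
Let $x \leqslant y \leqslant z$ in $\Z$ with $x \in F$ and $y \in \hI$. Assume that $z_m = y_m$ for some $m$, and that each $j$ satisfies $z_j = y_j$ or $z_j \geqslant x_{j+1}$. Then $z \in \hI$.
\end{lemma}
\begin{proof}
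We transform $y$ into $z$ by replacing $y_j$ with $z_j$ for $j = m-1, m-2, \ldots, m-d$ in this order, and show that we stay in $\hI$. Let $w \in \hI$ be the sequence reached before step $j$. Then $w \geqslant x$, $w_j = y_j$ and $w_{j+1} = z_{j+1}$. If $z_j = y_j$ there is nothing to do. Otherwise $w_j < z_j < w_{j+1}$ and $z_j \geqslant x_{j+1}$. Hence $w[j+1,z_j] \geqslant x$, so this sequence is in $F$. Lemma~\ref{move}(1) gives $w[j,z_j] \in \hI$.
\end{proof}

\begin{lemma}\label{mix}
Let $x,y \in \hI$ with $x \eExt y$. If $t \in \Z$ satisfies $t_j \in \{x_j,y_j\}$ for all $j$, then $t \in \hI$.
\end{lemma}
\begin{proof}
We may assume $t \neq y$, so that $t_m = x_m$ for some $m$. We transform $x$ into $t$ by replacing $x_j$ with $t_j$ for $j = m-1, \ldots, m-d$ in this order. Let $w \in \hI$ be the sequence reached before step $j$. Then $w \geqslant x$, $w_j = x_j$ and $w_{j+1} = t_{j+1}$. If $t_j = x_j$ there is nothing to do. Otherwise $t_j = y_j$ and $w_j < y_j < w_{j+1}$. Set
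\[
z = (\Sigma w)[j,y_j].
\]
Then $z_j = y_j$, and for $l \not\equiv j$ modulo $d+1$ we have $z_l = w_{l+1} \geqslant x_{l+1} \geqslant y_l$. So $z \in \hI$ by Lemma~\ref{raise}, and Lemma~\ref{move}(2) gives $w[j,y_j] \in \hI$.
\end{proof}

We can now construct torsion subobjects. For $x \in V_F$ set
\[
B_x = \{u \in \hI \mid u \eHom x\}.
\]
This is a finite set. It is contained in $I$, since $\Sigma F$ is an upper set which does not contain $x$. Let $B_x^{\max}$ be the set of its maximal elements. There can be several of these: in Example~\ref{example.32} the set $I = \{123, 024\}$ is aligned, and $B_{124}^{\max} = I$. The next lemma shows that distinct maximal elements do not interact.

\begin{lemma}\label{unique}
Let $x \in V_F$, $u \in B_x^{\max}$ and $z \in \hI$, and assume $u \eExt z$.
\begin{enumerate}[\rm(1)]
\item We have $x \eExt z$.
\item If $u' \in B_x^{\max}$ and $u' \eExt z$, then $u' = u$.
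\end{enumerate}
\end{lemma}
\begin{proof}
(1) For all $i$ we have $z_i \leqslant u_{i+1} \leqslant x_{i+1}$. So if the claim fails, then $z_i \leqslant x_i$ for some $i$, and
\[
u_i < z_i \leqslant x_i < u_{i+1}.
\]
Hence $t = u[i,z_i]$ is defined, and $t \in \hI$ by Lemma~\ref{mix}. Since $u < t \leqslant x$, we get $t \in B_x$ from \eqref{between}. This contradicts the maximality of $u$.

(2) If $u' \neq u$, then $u' \not\leqslant u$, so $u_i < u'_i$ for some $i$. We have
\[
z_{i-1} \leqslant u_i < u'_i < z_i \leqslant u_{i+1}.
\]
Hence $z' = z[i,u'_i]$ is defined and satisfies $u \eExt z'$. Applying Lemma~\ref{mix} to $u'$ and $z$ gives $z' \in \hI$. Now (1) gives $x \eExt z'$, which contradicts $z'_i = u'_i \leqslant x_i$.
\end{proof}

\begin{proposition}\label{sufficient}
If $I$ is aligned, then $\UU_I$ is a $d$-torsion class.
\end{proposition}
\begin{proof}
Let $x \in V_F$, and choose a morphism
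\[
\iota : U = \bigoplus_{u \in B_x^{\max}} M_u \to M_x
\]
with all components non-zero. Then $U \in \UU_I$, and we check the conditions in Lemma~\ref{criterion}.

Let $z \in I$ with $\Hom(M_z,M_x) \neq 0$. Then $z \in B_x$, so $z \leqslant u$ for some $u \in B_x^{\max}$. By \eqref{between} and Proposition~\ref{derived}, the map $\Hom(M_z,\iota)$ is surjective.

Next we claim that
\[
\Hom(M_z,\iota[d]) : \bigoplus_{u \in B_x^{\max}} \Hom(M_z,M_{\Sigma u}) \to \Hom(M_z,M_{\Sigma x})
\]
is injective for each $z \in \hI$. The summand indexed by $u$ is non-zero exactly when $u \eExt z$. By Lemma~\ref{unique}(2) there is at most one such $u$. If there is one, then $z \eHom \Sigma u \eHom \Sigma x$, and $z \eHom \Sigma x$ by Lemma~\ref{unique}(1). The claim now follows from Proposition~\ref{derived}.

For $z \in I$ the claim says that $\Ext^d_A(M_z,\iota)$ is injective. For $z = \Sigma y$ with $y \in V_F$ it says that $\Hom(M_y,\iota)$ is injective. Since $\MM_F$ contains the projective $A$-modules, $\iota$ is a monomorphism.
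\end{proof}

Propositions~\ref{necessary} and~\ref{sufficient} together prove Theorem~\ref{main}.

\subsection{Cyclic higher Nakayama algebras and higher tubes}\label{sec.nakayama}
Let $r \geqslant 1$, and let $\ell = (\ell_i)_{i \in \ZZ}$ be either an $r$-periodic sequence of integers with $2 \leqslant \ell_i \leqslant \ell_{i-1}+1$, or the constant sequence $\infty$. Set
\[
V_\ell = \{(x_0,\ldots,x_d) \in \ZZ^{d+1} \mid x_0 < \cdots < x_d \mbox{ and } x_d - x_0 - d < \ell_{x_d-d}\}.
\]
Since $i - \ell_i$ is weakly increasing in $i$, if $x \in V_\ell$, then each strictly increasing $(d+1)$-tuple with entries in $[x_0,x_d]$ is also in $V_\ell$.

We recall the construction of \cite[secs.\ 2--4]{JK}, where the weakly increasing tuple $(x_i - i)_i$ is used in place of $x$. There is a quiver with relations, periodic under translation by $r$, with finite dimensional modules $\tM_x$ for $x \in V_\ell$. They are defined by the same rule as the modules in Theorem~\ref{OT}, and part (1) of that theorem describes their morphisms. Any finitely many of them can be regarded, after a translation, as modules over $A_n^{d-1}$ for large $n$. Passing to orbits under translation by $r$ gives an exact push-down functor $\pi$ with
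\begin{equation}\label{covering}
\Hom(\pi \tM_z, \pi(-)) \cong \bigoplus_{k \in \ZZ} \Hom(\tM_{z+kr},-).
\end{equation}
The modules $\pi\tM_x$ are indecomposable, and two of them are isomorphic if and only if their indices differ by a multiple of $r$. Their additive closure $\MM_\ell$ is $d$-cluster tilting. For finite $\ell$ the ambient category is the module category of a \emph{cyclic higher Nakayama algebra}. For $\ell = \infty$ it is a category of finite dimensional nilpotent modules, and $\MM_\ell$ is the \emph{higher tube} of rank $r$.

A \emph{packet} of $V_\ell$ is given by integers $s_0 < \cdots < s_{d+1}$ such that each of the tuples
\[
p^k = (s_0,\ldots,\widehat{s_{d+2-k}},\ldots,s_{d+1}), \quad 1 \leqslant k \leqslant d+2,
\]
is in $V_\ell$, where the hat denotes omission. Aligned subsets $I \subseteq V_\ell$ are defined as in Definition~\ref{def.aligned}. Here (A1) says that we may raise any entry except the last, as long as the tuple stays increasing. Raising entries from right to left, we see that (A1) and (A2) take the following form.
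\begin{enumerate}
\item[(N1)] If $x \in I$ and $y \in V_\ell$ satisfy $x \leqslant y$ and $x_d = y_d$, then $y \in I$.
\item[(N2)] If $(s_0,\ldots,s_d)$ and $(s_1,\ldots,s_{d+1})$ are in $I$, then so is $(s_0,\ldots,s_{d-1},s_{d+1})$, provided that it is in $V_\ell$.
\end{enumerate}
The next result is the periodic counterpart of the classification in \cite[sec.\ 6]{AHJ1}.

\begin{theorem}\label{nakayama}
The assignment $I \mapsto \add\{\pi\tM_x \mid x \in I\}$ is an isomorphism of posets
\[
\{\mbox{aligned subsets $I \subseteq V_\ell$ with $I + r = I$}\} \to \{\mbox{$d$-torsion classes in } \MM_\ell\}.
\]
\end{theorem}
\begin{proof}
The subsets with $I+r = I$ correspond to the additive subcategories of $\MM_\ell$. By Lemma~\ref{packetexact} for the linear orientation, each packet gives an exact sequence
\begin{equation}\label{nakayamapacket}
0 \to \tM_{p^1} \to \tM_{p^2} \to \cdots \to \tM_{p^{d+2}} \to 0
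\end{equation}
with non-zero morphisms. Applying $\pi$ and Proposition~\ref{pattern} shows that each $d$-torsion class comes from an aligned set.

Conversely, let $I = I+r$ be aligned and let $x \in V_\ell$. We construct the sequence of Definition~\ref{def.torsion} for $M = \pi\tM_x$. If $x \in I$, take $U = M$ and all $Y^j = 0$. If $B = \{z \in I \mid z \eHom x\}$ is empty, then by \eqref{covering} we can take $Y^1 = M$ and let $U$ and the other $Y^j$ be zero.

In the remaining case let $b = \max\{z_d \mid z \in B\}$, so that $x_{d-1} < b \leqslant x_d$. By (N1) we have $(x_0,\ldots,x_{d-1},b) \in I$, and so $b < x_d$. The packet given by
\[
(s_0,\ldots,s_{d+1}) = (x_0,\ldots,x_{d-1},b,x_d)
\]
has $p^1 \in I$ and $p^2 = x$. We claim that the push-down of \eqref{nakayamapacket} is as required. By \eqref{covering} it suffices to show that
\begin{equation}\label{tail}
0 \to \Hom(\tM_z,\tM_{p^3}) \to \cdots \to \Hom(\tM_z,\tM_{p^{d+2}}) \to 0
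\end{equation}
is exact for each $z \in I$.

We may assume that $E = \{k \mid z \eHom p^k\}$ is non-empty. Then each of the $d+1$ intervals $[z_0,z_1), \ldots, [z_{d-1},z_d), [z_d,\infty)$ contains some $s_j$. Suppose that $s_0 < z_0$. Then
\[
s_0 < z_0 \leqslant s_1 < z_1 \leqslant \cdots \leqslant s_d < z_d \leqslant s_{d+1}.
\]
By (N1) we get $(s_1,\ldots,s_d,z_d) \in I$. Since $p^1 \in I$, condition (N2) gives $(x_0,\ldots,x_{d-1},z_d) \in B$. This contradicts the choice of $b$, because $z_d > s_d = b$.

So $s_0 \geqslant z_0$, one of the intervals contains two of the $s_j$, and $E = \{k,k+1\}$ for some $k$. The map $\Hom(\tM_z,\tM_{p^k}) \to \Hom(\tM_z,\tM_{p^{k+1}})$ is bijective by Proposition~\ref{derived}(3). Finally $k \neq 2$, since $z \eHom p^2$ implies $z_d \leqslant b$ and hence $z \eHom p^1$. Therefore \eqref{tail} is exact.
\end{proof}

\subsection{Join-semidistributivity}
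Intersections of aligned sets are aligned. So aligned sets form a lattice, in which the join of two sets is the smallest aligned set containing both. A lattice is \emph{join-semidistributive} if
\[
X \vee Y = X \vee Z \quad \mbox{implies} \quad X \vee (Y \wedge Z) = X \vee Y.
\]
Part (1) of the next theorem extends the result of \cite{S1}, \cite{S2} for linear higher Nakayama algebras. Part (2) shows that \cite[question 5.13]{S1} has a negative answer even for algebras derived equivalent to higher Auslander algebras of type $A$.

\begin{theorem}\label{semidistributive}
\begin{enumerate}[\rm(1)]
\item For each cyclic higher Nakayama algebra and each higher tube, the lattice of $d$-torsion classes is join-semidistributive.
\item For each $d \geqslant 2$, there is a $d$-representation finite algebra of type $A$ whose lattice of $d$-torsion classes is not join-semidistributive.
\end{enumerate}
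\end{theorem}
\begin{proof}
(1) The aligned sets with $I+r = I$ form a sublattice of the lattice of all aligned subsets of $V_\ell$. By Theorem~\ref{nakayama} it suffices to treat the larger lattice. Let $W = X \vee Y = X \vee Z$ and $X' = X \vee (Y \cap Z)$, and suppose $X' \neq W$. Choose $t \in W \setminus X'$ with $t_d - t_0$ minimal. We will show that $t \in Y$. By symmetry $t \in Z$, which contradicts $t \notin X'$.

Set $a = t_0$, let $V' \subseteq V_\ell$ consist of the tuples with entries in $[t_0,t_d]$, and let
\[
J = (X' \cup Y) \cap V'.
\]
Clearly $J$ satisfies (N1). If $(s_0,\ldots,s_d)$ and $(s_1,\ldots,s_{d+1})$ are in $J$, then both are in $X'$ by the choice of $t$. So $J$ also satisfies (N2). Now set
\[
\overline{J} = \{x \in V_\ell \mid \mbox{each $y \in V'$ with $y \geqslant x$ and $y_d = x_d$ is in $J$}\}.
\]
This set satisfies (N1) and contains $X' \cup Y$, and $\overline{J} \cap V' = J$. If it satisfies (N2), then it contains $X' \vee Y = W$. It then follows that $t \in J$, so that $t \in Y$.

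To verify (N2), let $p = (s_0,\ldots,s_d)$ and $q = (s_1,\ldots,s_{d+1})$ be in $\overline{J}$. Let $y \in V'$ satisfy $y_d = s_{d+1}$ and $y_j \geqslant s_j$ for $j<d$. We must show $y \in J$. Since $J$ satisfies (N1), we may assume $y_j = \max\{s_j, a+j\}$ for $j<d$. If $s_d < a+d$, then $s_{j+1} \leqslant a+j \leqslant y_j$ for $j<d$. So $y \geqslant q$, and $y \in J$. If $s_d \geqslant a+d$, then $y_{d-1} < s_d$, and the tuples
\[
(y_0,\ldots,y_{d-1},s_d) \geqslant p \quad \mbox{and} \quad (y_1,\ldots,y_{d-1},s_d,s_{d+1}) \geqslant q
\]
are in $V'$. Hence they are in $J$, and (N2) for $J$ gives $y \in J$.

(2) Take $n = d+2$, so that $N = 2d+2$. For $x \in \Z$ set $h(x) = \sum_{i=0}^d (x_i - 2i)$, and let $F = \{x \mid h(x) \geqslant 0\}$. Since $h(\Sigma x) = h(x)+N$, we have
\[
V_F = \{x \mid 0 \leqslant h(x) \leqslant N-1\}.
\]
Let $a = (0,2,\ldots,2d)$ and $z^i = (\Sigma a)[i,2i+1]$, where $i$ is read modulo $d+1$. Then $h(a) = 0$ and $h(z^i) = N-1$. So $a$ is first in each packet containing it, and $z^i$ is last in each packet containing it. In particular $\{a\}$ and $\{z^i\}$ are aligned. Set $J_i = \{a\} \vee \{z^i\}$.

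The packet given by $S = 2\ZZ \cup (1+N\ZZ)$ has $p^1 = a$ and
\[
p^{d+2} = z^0 = (1,4,6,\ldots,2d+2),
\]
so it is contained in $J_0$. In particular $J_0$ contains
\[
y = p^{d+1} = (1,2,6,\ldots,2d+2).
\]
Since $d \geqslant 2$, we have $y_2 = 6$ and $h(y[2,3]) = N-6 \geqslant 0$. By Lemma~\ref{move}(1), the sequence $y' = y[1,3]$ is in $\widehat{J_0}$. As $y'[1,2] = y \in F$, the same lemma shows that
\[
y'[0,2] = (2,3,6,\ldots,2d+2) = z^1
\]
is in $\widehat{J_0} \cap V_F = J_0$. Hence $J_1 \subseteq J_0$.

The automorphism $\rho$ of the poset $\Z$ given by $(\rho x)_i = x_{i-1}+2$ preserves $h$ and permutes the packets. It fixes $a$ and sends $z^i$ to $z^{i+1}$. So $J_{i+1} \subseteq J_i$ for all $i$ modulo $d+1$, and all $J_i$ are equal. Thus
\[
\{a\} \vee \{z^0\} = \{a\} \vee \{z^1\} \neq \{a\} = \{a\} \vee (\{z^0\} \wedge \{z^1\}),
\]
and the claim follows from Theorem~\ref{main}.
\end{proof}

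For $d=2$, the algebra in part (2) has $10$ simple modules, and its $2$-cluster tilting subcategory has $20$ indecomposables.

\subsection{Number of $d$-torsion classes}
We close with two differences between the enumeration for $d=1$ and for larger $d$. Let $t_F$ be the number of $d$-torsion classes in $\MM_F$. For $d=1$ it is the Catalan number $\frac{1}{n+2}\binom{2n+2}{n+1}$ for each $F$ by \cite{IT}. For $n=2$ the set $V_F$ is a single packet, so $t_F = d+4$ for each $F$.

Dependence on $F$ appears in the first remaining case, $n=3$ and $d=2$. For the linear orientation $t_F = 25$, as computed in \cite{AHJ1}. For the orientation of Example~\ref{example.32}, we sort the aligned sets $I$ by their intersection with $\{145, 235\}$ and read off (A1) and (A2) from the table of packets.
\begin{enumerate}
\item If $I$ contains neither element, then it is any subset of $\{123, 024\}$. This gives $4$ sets.
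\item If $I$ contains only $145$, then it is $\{145\}$ or $\{123,145\}$. This gives $2$ sets.
\item If $I$ contains only $235$, then it is a non-empty final segment of the packet $\{024, 034, 234, 235\}$. This gives $4$ sets.
\item If $I$ contains both, then there are $2$ sets without $135$, there are $3$ sets with $135$ but without $234$, and there are $12$ sets with $135$ and $234$.
\end{enumerate}
Hence $t_F = 27$. In particular, the number of $d$-torsion classes is not invariant under $d$-APR tilting.

An ordinary tube has finitely many torsion classes by \cite{BBM}. In contrast, a higher tube with $d \geqslant 2$ and $r \geqslant 2$ has infinitely many $d$-torsion classes. Indeed, for $m \geqslant d$ consider
\[
I_m = \{x \in V_\ell \mid x_d \in r\ZZ,\ x_{d-1} = x_d - 1,\ x_d - x_0 \leqslant m\}.
\]
These sets are distinct because $d \geqslant 2$. They satisfy $I_m + r = I_m$ and (N1). The hypothesis of (N2) would make the consecutive integers $s_d$ and $s_{d+1}$ both divisible by $r$, so it never holds. By Theorem~\ref{nakayama}, each $I_m$ defines a $d$-torsion class.

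\end{document}
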